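\documentclass[a4paper,11pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A counting proof of the bounds for the minimum of a polynomial
on a basic closed semialgebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jeronimo, Perrucci and Tsigaridas proved an upper bound for the algebraic degree, and a
lower bound for the absolute value, of a nonzero minimum of an integer polynomial on a
compact connected component of a basic closed semialgebraic set. We give a short elementary
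proof of their theorem, in which a single counting inequality replaces multihomogeneous
elimination theory and height estimates for resultants. In two or more variables the
resulting lower bound is sharper, and it is independent of the number of constraints.
\end{abstract}

\section{Introduction}

Let $\gamma$ be the minimum of an integer polynomial on a compact connected component of a
subset of $\R^n$ given by integer polynomial equations and non-strict inequalities. The
number $\gamma$ is algebraic, and to decide its sign from an approximation one needs to know
how small it can be without vanishing. The purpose of this note is to derive the known
explicit bounds for its degree and its size by counting polynomials.

For generic data, the algebraic degree was determined by Nie and Ranestad \cite{NR}. Lower
bounds over the standard simplex were found by Basu, Leroy and Roy \cite{BLR} and by Jeronimo
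and Perrucci \cite{JP}. The general case is the following theorem. (Infima that are not
attained were later treated in \cite{ET}, under smoothness assumptions.)

\begin{theorem}[Jeronimo, Perrucci and Tsigaridas \cite{JPT}]\label{main}
Let $f_1,\dots,f_m,g\in\Z[x_1,\dots,x_n]$ have degree at most $d$, where $d\ge2$ is even, and
coefficients of absolute value at most $H$. Let $C$ be a compact connected component of
$$T=\{x\in\R^n \mid f_1(x)=\dots=f_l(x)=0,\ f_{l+1}(x)\ge0,\dots,f_m(x)\ge0\},$$
and let $\gamma=\min_C g$. Then $\gamma$ is algebraic of degree at most $2^{n-1}d^n$, and
either $\gamma=0$ or
\begin{equation}\label{old}
|\gamma|\ge\big(2^{4-\frac n2}\tilde H d^n\big)^{-n2^nd^n},
\qquad \tilde H=\max\{H,2n+2m\}.
\end{equation}
\end{theorem}

The proof in \cite{JPT}, the only one we know of, deforms the data towards diagonal forms
whose coefficients come from a Cauchy matrix reduced modulo a prime. It then studies the
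components of three families of complex varieties, shows that a bihomogeneous resultant is
nonzero, and estimates this resultant with multihomogeneous B\'ezout numbers and Sombra's
height theorem \cite{Sombra}.

Our proof uses none of this. With $s$ active constraints, the objective, the constraints and
the gradient of the Lagrangian make up $n+s+1$ polynomials in $n+s$ variables, so they satisfy
a polynomial relation. A limit argument shows that $\gamma$ is a root of a coefficient of such
a relation, and a count shows that the relation can be taken small. Beyond calculus, we need
only Sard's theorem, Jensen's formula and the finiteness of the number of components of $T$.
(The case $n=1$, which the proof in \cite{JPT} leaves out, also takes a Sylvester determinant.)
The argument gives
\begin{equation}\label{new}
|\gamma|\ge\big(2(n+1)Hd^{1+\frac n2}\big)^{-(n+1)D},
\qquad D=\binom{n}{\lfloor n/2\rfloor}d^n,
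\end{equation}
for $\gamma\neq0$. This implies (\ref{old}) when $n\ge2$. It also holds for odd $d$, and when
only the set of minimizers is compact (see Theorem \ref{noncompact}).

Several ideas come from earlier work. Relaxing the constraints, following the minimizers to
the limit and ending with a root bound is the plan of \cite{JPT}. Passing to the terms of
lowest order in a perturbation goes back to Canny \cite{Canny}, and the use of generic linear
and constant perturbations to Spingarn and Rockafellar \cite{SR}. Degree bounds for relations
begin with Perron \cite[Satz 57]{Perron}, and Wooley \cite{Wooley} used relations found by
counting as a substitute for B\'ezout's theorem. Height bounds for relations appear in
\cite{KSW} and, through arithmetic intersection theory, in the work of D'Andrea, Krick and
Sombra \cite{DKS}, which is the closest to our Lemma \ref{relations}. Perron's bound itself
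would only give degree $d^{n+s}$ here. Our contribution is the count in Proposition
\ref{count}, which combines the pigeonhole principle of Siegel's lemma \cite{Siegel} with the
familiar filtration by powers of an ideal.

As in \cite{JPT}, a separation bound follows.

\begin{theorem}\label{separation}
Let $T_1,T_2\subset\R^n$ be basic closed semialgebraic sets given by integer polynomials of
degree at most $d$ with coefficients of absolute value at most $H$, where $d,H\ge2$. Let
$C_1$ and $C_2$ be disjoint connected components of $T_1$ and $T_2$ respectively, with $C_1$
compact. Then
$$\operatorname{dist}(C_1,C_2)\ge\big((4n+2)Hd^{n+1}\big)^{-(n+\frac12)\binom{2n}{n}d^{2n}}.$$
\end{theorem}

In Section \ref{sec:min} we define the relations, connect them with the minimum and carry out
the count, which proves Theorem \ref{main}. Theorem \ref{separation} is deduced in Section
\ref{sec:sep}.

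\section{The minimum of a polynomial}\label{sec:min}

We keep the notation of Theorem \ref{main}, with $H\ge1$, and set
$$C_{\min}=\{x\in C\mid g(x)=\gamma\},\qquad
D=\binom{n}{\lfloor n/2\rfloor}d^n\le2^{n-1}d^n,\qquad
B=\tfrac32(n+1)Hd^{1+\frac n2}.$$
We write $\N=\{0,1,2,\dots\}$, and $|\beta|$ for the sum of the entries of a multi-index $\beta$.

\subsection{The relations}

The following objects are used throughout.
\begin{itemize}
\item $h_1,\dots,h_r$ is the list $-f_1,\dots,-f_m,f_1,\dots,f_l$, so that
$T=\{h_1\le0,\dots,h_r\le0\}$. For $S\subset\{1,\dots,r\}$ and $v\in\R^r$, we write
$h_S=(h_i)_{i\in S}$ and $v_S=(v_i)_{i\in S}$.

\item To a set $S$ with $s\le n$ elements (possibly none) we attach
$$F=(F_0,\dots,F_s)=(g,h_S),\qquad
G=(G_1,\dots,G_n)=\nabla F_0+\lambda_1\nabla F_1+\dots+\lambda_s\nabla F_s,$$
where $\lambda=(\lambda_1,\dots,\lambda_s)$ are new variables.

\item A \emph{relation for $S$} is a nonzero polynomial $W\in\Z[y,u]$, in the variables
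$y=(y_0,\dots,y_s)$ and $u=(u_1,\dots,u_n)$, such that $W(F(x),G(x,\lambda))=0$ identically.
\end{itemize}

All the quantitative information is in the next lemma, which is proved in Section
\ref{sec:count}.

\begin{lemma}\label{relations}
Every $S$ with $\#S\le n$ has a relation of degree at most $D$ in $y_0$. It also has a
relation whose coefficients have absolute value at most $B^{(n+1)D}$.
\end{lemma}

\subsection{The perturbation}

We use two classical facts. A semialgebraic set has finitely many connected components
\cite[Theorem 2.4.5]{BCR}. For a $C^\infty$ map $\R^n\to\R^s$, the image of the set of points
where the differential is not surjective has measure zero \cite{Sard}.

\begin{proposition}\label{root}
For every $S$ with $\#S\le n$, choose a relation $W_S$ and regard it as a polynomial in
$y_1,\dots,y_s,u$ with coefficients in $\Z[y_0]$. Then $\gamma$ is a root of a nonzero
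coefficient of some $W_S$.
\end{proposition}

\begin{proof}
Suppose not. Let $L_S$ be the nonzero homogeneous part of $W_S$ of lowest degree in
$y_1,\dots,y_s,u$, and let $e_S$ be this degree. Then $L_S(\gamma,\cdot,\cdot)$ is a nonzero
polynomial. Choose $v\in\R_{>0}^r$ and $c\in\R^n$ such that:
\begin{itemize}
\item[(i)] $L_S(\gamma,v_S,c)\ne0$ for every $S$ with $\#S\le n$;
\item[(ii)] for every $S\subset\{1,\dots,r\}$ and every integer $k\ge1$, the gradients
$\nabla h_i(x)$, $i\in S$, are linearly independent whenever $h_S(x)=v_S/k$.
\end{itemize}
This is possible because, by Sard's theorem, the excluded pairs $(v,c)$ lie in a countable
union of null sets.

Since $T$ has finitely many components, $T\setminus C$ is closed. Hence the compact set
$C_{\min}$ has a compact neighborhood $N$ with $N\cap T\subset C$. Let $z_k$ minimize
$g(x)-\langle c,x\rangle/k$ on the compact set
$$\{x\in N\mid h_i(x)\le v_i/k\ \text{ for }1\le i\le r\}\supset C_{\min}.$$
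Pass to a subsequence along which $z_k$ converges to a point $z$ and
$S=\{i\mid h_i(z_k)=v_i/k\}$ is constant. Then $z\in N\cap T\subset C$, and comparing $z_k$
with a point of $C_{\min}$ gives $g(z)\le\gamma$ in the limit. Thus $z\in C_{\min}$.

For large $k$, the point $z_k$ is therefore interior to $N$, so it is a local minimizer of
$g(x)-\langle c,x\rangle/k$ on $\{h_S=v_S/k\}$. By (ii) we have $\#S\le n$, and there are
Lagrange multipliers $\lambda$ with $G(z_k,\lambda)=c/k$. Consequently
$$0=k^{e_S}\,W_S\big(g(z_k),v_S/k,c/k\big)\longrightarrow L_S(\gamma,v_S,c),$$
which contradicts (i).
\end{proof}

\subsection{Counting and the bounds}\label{sec:count}

By the \emph{torus} we mean the set of complex points all of whose coordinates have modulus
$1$. All integrals are taken over the torus, with its uniform probability measure. For a
nonzero integer polynomial $P$ we have
\begin{equation}\label{mahler}
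\int\log|P|\ge0
\end{equation}
(see \cite{Mahler}). Indeed, by Jensen's formula the integral does not increase when $P$ is
replaced by its leading coefficient in one variable, and repeating this leads to a nonzero
integer.

\begin{lemma}\label{few}
Let $\omega\ge1$ be a continuous function on the torus. Let $\cP$ be a set of integer linear
combinations of $M$ given monomials such that $|P|\le\omega$ on the torus for all $P\in\cP$.
Then $\log\#\cP\le M\int\log(3\omega)$.
\end{lemma}

\begin{proof}
Put $\mu=\exp\int\log\omega\ge1$ and take an integer $q$ with $2\mu<q\le3\mu$. If two distinct
$P,P'\in\cP$ were congruent modulo $q$, then $(P-P')/q$ would violate (\ref{mahler}). So
$\#\cP\le q^M$.
\end{proof}

The idea is now the following. If there is no small relation, then we can build many distinct
small polynomials in $\Z[x,y]$, and Lemma \ref{few} limits how many there can be.

\begin{proposition}\label{count}
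Let $\#S=s\le n$ and let $a,Y,K$ be positive integers. Suppose that no relation for $S$ has
both degree less than $a$ in $y_0$ and all coefficients less than $Y$ in absolute value. Then
\begin{equation}\label{key}
\log Y\le D\,\Big(1+\frac1K\Big)^s\Big(\frac1a+\frac{n+1}K\Big)
\log\big(3aY(K+1)^{4n+1}B^K\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: removing the multipliers.}
For $k\in\N$, let $\cW_k$ be the set of polynomials $W(y,u)$ with coefficients in
$\{0,\dots,Y-1\}$, of degree less than $a$ in $y_0$, of degree less than $K^2$ in each of
$y_1,\dots,y_s$, and of total degree at most $k$ in $u$. Then
$$\log\#\cW_k=aK^{2s}\binom{k+n}{n}\log Y.$$
For $W\in\cW_k$, the polynomial $W(y,G(x,\lambda))$ has degree at most $k$ in $\lambda$, so it
is given by $\binom{k+s}{s}$ coefficients $p\in\Z[x,y]$. Among all the coefficients $p$ that
arise from $\cW_k$, keep one for each value of $p(x,F(x))\in\Z[x]$, and call the resulting set
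$\cR_k$.

The values $p(x,F(x))$ of the $\binom{k+s}{s}$ coefficients determine $W(F,G)$. In turn
$W(F,G)$ determines $W$, since by hypothesis no difference of two elements of $\cW_k$ is a
relation. Hence $\binom{k+s}{s}\log\#\cR_k\ge\log\#\cW_k$. As
$\binom{k+n}{n}\binom ns=\binom{k+s}{s}\binom{k+n}{n-s}\ge\binom{k+s}{s}\binom{k+n-s}{n-s}$,
we get
\begin{equation}\label{reps}
\binom ns\log\#\cR_k\ge aK^{2s}\binom{k+n-s}{n-s}\log Y.
\end{equation}

\emph{Step 2: many distinct polynomials.}
Let $\cP\subset\Z[x,y]$ be the set of all sums
\begin{equation}\label{sums}
\sum_{\beta\in\N^{s+1},\ |\beta|\le K}p_\beta(x,y)\,\big(y-F(x)\big)^\beta,
\qquad p_\beta\in\cR_{K-|\beta|}.
\end{equation}
Different families $(p_\beta)$ and $(p'_\beta)$ give different sums. To see this, take $\beta$
with $p_\beta\ne p'_\beta$ and $|\beta|$ minimal, and substitute $y=F(x)+t$ with new variables
$t_0,\dots,t_s$. The coefficient of $t^\beta$ in the difference of the two sums is
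$(p_\beta-p'_\beta)(x,F(x))$, which is nonzero by the choice of $\cR_{K-|\beta|}$. So
$\#\cP=\prod_\beta\#\cR_{K-|\beta|}$. Moreover
$\sum_\beta\binom{K-|\beta|+n-s}{n-s}=\binom{K+n+1}{n+1}$, since both sides count the points of
$\N^{s+1}\times\N^{n-s}$ with sum at most $K$. By (\ref{reps}),
\begin{equation}\label{lower}
\binom ns\log\#\cP\ge aK^{2s}\binom{K+n+1}{n+1}\log Y.
\end{equation}

\emph{Step 3: their monomials.}
We have $\deg_xp_\beta\le d(K-|\beta|)$, and $p_\beta$ obeys the same degree bounds in $y$ as
the elements of $\cW_k$. Hence every monomial $x^\alpha y^e$ in (\ref{sums}) satisfies
$$|\alpha|\le dK,\qquad |\alpha|+de_0\le d(K+a),\qquad e_1,\dots,e_s<K^2+K.$$
We count separately those with $e_0<a$ and those with $e_0=a+K-j$, $0\le j\le K$, and use
$\binom{dj+n}{n}\le d^n\binom{j+n}{n}$. The number $M$ of such monomials satisfies
\begin{equation}\label{monomials}
\begin{aligned}
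M&\le(K^2+K)^s\,d^n\bigg(a\binom{K+n}{n}+\sum_{j=0}^K\binom{j+n}{n}\bigg)\\
&\le(K^2+K)^s\,d^n\binom{K+n+1}{n+1}\Big(\frac{a(n+1)}{K}+1\Big).
\end{aligned}
\end{equation}

\emph{Step 4: their size.}
Define $w(x)\ge1$ by
$$w^2=(n+1)\Big(1+\sum_{i=0}^s\big(|F_i|^2+\|\nabla F_i\|^2\big)\Big).$$
By Cauchy--Schwarz, $|y_i-F_i|\le w$ and $|G_j|\le w$ when $(x,y,\lambda)$ is on the torus. For
$k\le K$, an element $W\in\cW_k$ has at most $a(K+1)^{3n}$ terms, so
$|W(y,G)|\le aY(K+1)^{3n}w^k$ there. By Cauchy's estimate in $\lambda$, the same bound holds
for every $p\in\cR_k$. There are at most $(K+1)^{n+1}$ summands in (\ref{sums}), so the elements
of $\cP$ are bounded on the torus by
$$\omega=aY(K+1)^{4n+1}w^K.$$
Each $F_i$ has at most $\binom{n+d}{n}=\prod_{j=1}^n(1+\frac dj)\le\frac32d^n$ terms. Parseval's
identity gives $\int(|F_i|^2+\|\nabla F_i\|^2)\le\frac32d^nH^2(1+d^2)$, and therefore
$$\int w^2\le(n+1)^2\cdot\tfrac32d^nH^2(2+d^2)\le B^2.$$
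By concavity of the logarithm, $\int\log w\le\log B$. Lemma \ref{few} now gives
$$\log\#\cP\le M\log\big(3aY(K+1)^{4n+1}B^K\big).$$
Together with (\ref{lower}), (\ref{monomials}) and $\binom nsd^n\le D$, this proves (\ref{key}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{relations}]
If no relation has degree at most $D$ in $y_0$, apply (\ref{key}) with $a=D+1$ and $Y=2^{K^2}$.
Dividing by $\log Y$ and letting $K\to\infty$ gives $1\le D/(D+1)$, which is false.

If no relation has all coefficients bounded by $B^{(n+1)D}$, apply (\ref{key}) with $a=K^2$ and
$Y=\lfloor B^{(n+1)D}\rfloor+1$. Letting $K\to\infty$ gives $\log Y\le(n+1)D\log B$, which is
also false.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{root}, applied to the relations of the first kind in Lemma \ref{relations},
shows that $\gamma$ is algebraic of degree at most $D\le2^{n-1}d^n$.

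Applied to those of the second kind, it gives a nonzero $Q\in\Z[y_0]$ with $Q(\gamma)=0$ and
coefficients bounded by $E=B^{(n+1)D}$. We may assume $0<|\gamma|<1$. Comparing the lowest term
of $Q(\gamma)$ with the others gives $1\le E|\gamma|/(1-|\gamma|)$, which is Cauchy's bound
$|\gamma|\ge1/(1+E)$. Since $1+E\le(\frac43B)^{(n+1)D}$, we obtain (\ref{new}).

Let $n\ge2$ and $A=2^{4-n/2}\tilde Hd^n$. From $d\ge2$ and $\tilde H\ge4$ we get
$A\ge8\tilde Hd^{1+n/2}\ge64\cdot2^{n/2}$. In particular
$A^{1/3}\ge4\cdot2^{n/6}\ge4(1+\frac n9)\ge\frac{n+1}4$. Thus
$$2(n+1)Hd^{1+\frac n2}\le\tfrac{n+1}4A\le A^{4/3}
\qquad\text{and}\qquad \tfrac43(n+1)D\le n2^nd^n,$$
so (\ref{new}) implies (\ref{old}).

Finally, let $n=1$. We may assume that $g$ is not constant. A minimizer is then a root of a
nonzero polynomial $p$ among $g',f_1,\dots,f_m$, so $\gamma$ is a root of the Sylvester
determinant $Q(y_0)\ne0$ of $p$ and $g-y_0$. For $|y_0|=1$, Hadamard's inequality gives
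$|Q(y_0)|\le(dH\sqrt{d+1})^d(2H\sqrt{d+1})^d\le(3d^2H^2)^d$. This also bounds the coefficients
of $Q$, and Cauchy's bound gives $|\gamma|\ge(2dH)^{-2d}$, which implies (\ref{old}).
\end{proof}

\begin{remark}
The count also yields the finer degree $\binom nsd^s(d-1)^{n-s}$ obtained for each $S$ in
\cite{JPT}. Put $\rho=d/(d-1)\le2$. In (\ref{sums}), take $p_\beta\in\cR_k$ with
$k=\lceil\rho j\rceil+n$, where $j=K-|\beta|$. As $k+i\ge\rho(j+i)$ for $1\le i\le n$, the
right side of (\ref{lower}) gains a factor $\rho^{n-s}$. As
$\deg_xp_\beta\le(d-1)k\le d(j+n+1)$, the bound (\ref{monomials}) grows only by a factor
$1+o(1)$. For fixed $a$, Step 4 gives $\log\#\cP\le M(\log Y+O(K))$. With $Y=2^{K^2}$ and
$K\to\infty$ we get $a\le\binom nsd^n\rho^{s-n}$ whenever no relation has degree less than $a$
in $y_0$.
\end{remark}

Two of the hypotheses can be weakened at no cost.

\begin{theorem}\label{noncompact}
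In the setting of Theorem \ref{main}, let $d\ge2$ be any integer. Let $C$ be any connected
component of $T$ on which $g$ attains a minimum $\gamma$, and assume that $C_{\min}$ is compact.
Then $\gamma$ is algebraic of degree at most $D$, and it is zero or satisfies (\ref{old}) and
(\ref{new}).
\end{theorem}

\begin{proof}
The parity of $d$ was never used. The compactness of $C$ was used only in Proposition
\ref{root}, and only through that of $C_{\min}$.
\end{proof}

\section{Bounds for the distance between disjoint components}\label{sec:sep}

Following \cite{JPT}, we minimize the squared distance on a product.

\begin{proof}[Proof of Theorem \ref{separation}]
The set $C_1\times C_2$ is a connected component of $T_1\times T_2\subset\R^{2n}$. The
polynomial $g(x,x')=\sum_i(x_i-x'_i)^2$ has degree $2\le d$ and coefficients bounded by
$2\le H$. Since $C_1$ is compact, $C_2$ is closed and they are disjoint, $g$ attains a positive
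minimum on $C_1\times C_2$, and its set of minimizers is compact. By Theorem \ref{noncompact},
this minimum satisfies (\ref{new}) with $2n$ in place of $n$. Taking square roots gives the
claim.
\end{proof}

Using (\ref{old}) instead of (\ref{new}) in this proof recovers the separation bound of
\cite[Theorem 2]{JPT}.

\end{document}
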